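# The Internal Profile of Suffix Trees: Variance and Limit Laws at Every Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the variance of the internal profile of a suffix tree, uniformly in the level, for any memoryless source on a finite alphabet. We prove that the profile is asymptotically normal exactly when its variance tends to infinity. At the typical depth of a biased source the variance has order $n$, a regime missed by the earlier analysis. For biased binary strings we obtain an asymptotic equivalent at all logarithmic levels, even where the variance tends to zero. The tools are a cluster expansion, cumulants, and the local limit theorem.

## 1 Introduction

How much does the number of internal nodes at level $k$ of a random suffix tree fluctuate? For tries built from independent strings, Park et al. [11] found the variance and proved a normal limit law when it is unbounded. For suffix trees the closest result is that of Gaither and Ward [4]. They treat a biased binary source with $k\sim\alpha\log n$, exclude two critical values of $\alpha$, and give no limit law. Here we remove these restrictions and correct their estimates in two places.

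Related statistics have also been studied. Ahmadi and Ward [1] estimate two factorial moments of the number of distinct subwords. Mikhailov [10] proves normal limits for statistics of overlapping tuples, and Tikhomirova and Chistyakov [13] find moments of the number of absent words of fixed length. Limit laws for long repeats go back to Zubkov and Mikhailov [14].

Let $(S_i)_{i\in\mathbb Z}$ be independent letters from a finite alphabet $\mathcal A$ with $|\mathcal A|\ge2$. Letter $e$ has probability $p_e>0$. Let $a\ne b$ be letters with the largest and smallest probabilities $p$ and $q$. The source is *biased* if $p>q$ and *uniform* otherwise. We write $P(u)$ for the probability of a word $u$, and call $W_i=S_i\cdots S_{i+k-1}$ a *window*. For $u\in\mathcal A^k$ put
$$N_u=\#\{1\le i\le n:W_i=u\},\qquad I_u=\mathbf 1\{N_u\ge2\}.$$
The suffix tree of the suffixes starting at $1,\dots,n$ has
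$$X=X_{n,k}=\sum_{u\in\mathcal A^k}I_u$$
internal nodes at level $k$. Positive constants $c,C$ may change from line to line. They depend only on the source and on fixed parameters, such as the order of a cumulant.

## 2 Main Results

Put $Z(s)=\sum_ep_e^s$, $Z_2=Z(2)$, $\mu(s)=-Z'(s)/Z(s)$ and $\varsigma(s)^2=-\mu'(s)$. For a biased source three values of $\alpha=\lim k/\log n$ matter:
$$\alpha_1=\frac1{\log(1/q)}\;<\;\alpha_*=\frac1{\mu(1)}\;<\;\alpha_2=\frac1{\mu(2)}.$$
The outer two appear in [4]. The middle one is the reciprocal of the entropy.

### 2.1 Functions in the estimates; method

Let $\lambda_u=nP(u)$ and $\Lambda=nq^k=\min_u\lambda_u$. Define
$$F(x)=1-(1+x)e^{-x},\qquad f(x)=F(x)(1-F(x))\asymp\frac{x^2e^{-x}}{1+x},$$
$$K(x,y,z)=e^{-x-y}\big\{e^z[(1+x-z)(1+y-z)+z]-(1+x)(1+y)\big\}.$$
If two Poisson variables with means $x,y$ share a Poisson summand of mean $z$, then $K$ is the covariance of the events that each is at least 2. Following [4], we write overlapping words as $\sigma w$ and $w\theta$. Set
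$$M=\sum_uf(\lambda_u),\qquad Q=\frac1n\Big(\sum_u\lambda_uF'(\lambda_u)\Big)^2,$$
$$T_\ell=\sum_{w\in\mathcal A^{k-\ell}}\ \sum_{\sigma,\theta\in\mathcal A^\ell}K\big(\lambda_{\sigma w},\lambda_{w\theta},nP(\sigma w\theta)\big),$$
$$V=M+2\sum_{\ell=1}^{k-1}T_\ell-(2k-1)Q.$$
Here $M=T_0$ is the variance for a Poissonized trie. We compare $\operatorname{Var}X$ with $V$ by expanding the logarithm of a joint generating function of word counts. The same expansion bounds all higher cumulants. We then evaluate $V$ by exponential tilting.

### 2.2 Behavior at all levels

**Theorem 1.** *For every source there is $c>0$ such that, uniformly in $n,k\ge1$,*
$$\operatorname{Var}X_{n,k}=V+O(1+M^{1-c}).$$
*Moreover $|V|\le CM\log(M+2)$, and $V\ge cM$ once $k$ exceeds a constant. Hence $\operatorname{Var}X\to\infty$ if and only if $M\to\infty$, and then $\operatorname{Var}X\sim V$.*

**Theorem 2.** *Let $n\to\infty$ and let $k=k(n)$ be arbitrary.*

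*(a) $(X-\mathbb EX)/\sqrt{\operatorname{Var}X}$ converges in law to $N(0,1)$ if and only if $\operatorname{Var}X\to\infty$.*

*(b) If $M\to m_0\in(0,\infty)$, the sequence splits into at most two subsequences. Along one, $\Lambda\to\infty$ and $|\mathcal A|^k-X$ converges to $\mathrm{Poisson}(m_0)$. Along the other, $np^k\to0$ and $X$ converges to $\sum_{r\ge1}r\Pi_r$, with independent $\Pi_r\sim\mathrm{Poisson}\big(m_0(1-Z_2)^2Z_2^{r-1}\big)$.*

### 2.3 Behavior in the saddle-point, central and polar regimes

Let the source be biased. If the numbers $\log(p_e/q)$ generate a lattice $\Delta\mathbb Z$, define a measure $\nu_j$ by $\int g\,d\nu_j=\Delta\sum_{i\in\mathbb Z}g(nq^je^{i\Delta})$. Otherwise let $\nu_j(dx)=dx/x$ on $(0,\infty)$. For $\alpha_1<\alpha\le\alpha_2$, let $\beta$ solve $k\mu(\beta)=\log n$. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

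**Theorem 3.** *Let the source be biased and $k/\log n\to\alpha$.*

*(a) If $\alpha_1<\alpha<\alpha_2$ and $\alpha\ne\alpha_*$, then*
$$\operatorname{Var}X\sim\frac{n^\beta Z(\beta)^k}{\varsigma(\beta)\sqrt{2\pi k}}\Big(\Psi_0+2\sum_{\ell\ge1}\Psi_\ell\Big),$$
$$\Psi_\ell=Z(\beta)^{-\ell}\sum_{\sigma,\theta\in\mathcal A^\ell}\int K\big(xP(\sigma),xP(\theta),xP(\sigma\theta)\big)x^{-\beta}\,\nu_{k-\ell}(dx).$$
*The series converges geometrically and stays between positive constants.*

*(b) If $\alpha=\alpha_*$, define $t\ge0$ by $n^\beta Z(\beta)^k=ne^{-t^2/2}$, and let $\Theta=\int xe^{-x}\nu_k(dx)$. Then*
$$\operatorname{Var}X\sim\frac{2\Theta^2n}{\varsigma(1)^2}\big(\Phi(t)\Phi(-t)-\varphi(t)^2\big).$$
*In particular, $\operatorname{Var}X\sim(\frac12-\frac1\pi)\Theta^2n/\varsigma(1)^2$ when $k=\alpha_*\log n+o(\sqrt{\log n})$.*

*(c) If $\alpha\ge\alpha_2$, then*
$$V\sim\frac{1+Z_2}{1-Z_2}M,\qquad M=\frac{n^2Z_2^k}2\Big[\Phi\Big(\frac{k\mu(2)-\log n}{\varsigma(2)\sqrt k}\Big)+o(1)\Big].$$

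For a uniform source and $k\to\infty$, we shall see that
$$V\sim|\mathcal A|^ke^{-2\Lambda}\sum_{j\ge2}\frac{\Lambda^j(\Lambda-j+1)^2}{j!}\cdot\frac{1+|\mathcal A|^{1-j}}{1-|\mathcal A|^{1-j}}.\tag{1}$$

Theorem 2 of [4], with its decay condition, gives $O(n/\sqrt{\log n})$ at $\alpha=\alpha_*$. Part (b) shows that this is too small. At that level the $T_\ell$ do not decay geometrically, and $(2k-1)Q$ is not negligible.

### 2.4 Behavior in the tails

For the source considered in [4], two words account for everything that $V$ misses.

**Theorem 4.** *Let $\mathcal A=\{a,b\}$, $p>q$, and $k/\log n\to\alpha\in(0,\infty)$. Then*
$$\operatorname{Var}X\sim V+\operatorname{Var}I_{a^k}+\operatorname{Var}I_{b^k}.$$
*If $\alpha<\alpha_1$, this is asymptotic to $np^2q^k\zeta^{-n}$, where $\zeta=1+(p+o(1))q^k$ is the smallest positive root of $1-z+pq^kz^{k+1}$. If $\alpha>\alpha_2$, it is asymptotic to*
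$$\frac{1+Z_2}{2(1-Z_2)}\,n^2Z_2^k+nqp^{k+1}.$$

The last term dominates when $\alpha>1/\log(p/Z_2)$, so Theorem 3 of [4] fails in that range. For other sources we do not claim an asymptotic equivalent when the variance tends to zero.

## 3 Overlaps and the Sum $V$

### 3.1 Tame words

For $u,v\in\mathcal A^k$ put
$$z_\ell(u,v)=n\mathbb P(W_0=u,W_\ell=v),\qquad\Gamma_{uv}=\sum_{|\ell|<k}z_\ell(u,v)+(2k-1)\frac{\lambda_u\lambda_v}n.$$
Then $\sum_vz_\ell=\lambda_u$, and $z_\ell\le p^{|\ell|}\min(\lambda_u,\lambda_v)$ for $|\ell|\le k$. Self-overlaps are measured by
$$\pi_d(u)=\mathbb P(W_d=u\mid W_0=u),\qquad\epsilon_u=\lambda_u\sum_{d=1}^{k-1}d\,\pi_d(u)+\frac{k^2\lambda_u^2}n.$$

Let $\tau(u)$ be the least $d$ such that, for some $v$, we have $z_\ell(u,v)>0$ for two distinct $\ell\in[-d,d]$. Taking $v=u$ shows that $\tau(u)\le k$ and that $\pi_d(u)=0$ for $0<d<\tau(u)$. Call $u$ *tame* if $\lambda_u\le\tau(u)^2$, and *wild* otherwise.

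**Lemma 1.** *At most $e^{Cd}$ words have $\tau(u)\le d$. For each $c_0>0$,*
$$\sum_{u\text{ wild}}e^{-c_0\lambda_u}\le Ce^{-c_0\Lambda/2}.$$
*If $k=O(\log n)$ and $u\ne v$ are tame, then*
$$\epsilon_u\le Cp^{\tau(u)/2}+k^6/n,\qquad\Gamma_{uv}\le p\min(\lambda_u,\lambda_v)+C.\tag{2}$$

*Proof.* Two admissible shifts $\ell\neq\ell'$ in $[-d,d]$ force $u_{i+\ell}=u_{i+\ell'}$ for $d<i\le k-d$. So, apart from at most $2d$ letters at each end, $u$ has a period at most $2d$. This proves the count. The wild sum is therefore at most $e^{-c_0\Lambda/2}\sum_de^{Cd-c_0d^2/2}$.

The bound on $\epsilon_u$ follows from $\pi_d\le p^d$. In $\Gamma_{uv}$, at most one shift with $|\ell|<\tau(u)$ contributes, and it is nonzero. The other shifts contribute $O(\lambda_up^{\tau(u)})=O(1)$. ∎

### 3.2 Windows near a given word

Define
$$L=1+\log_+(1/\Lambda)\ \text{ if }p>q,\qquad L=1+ke^{-\sqrt\Lambda}\ \text{ if }p=q.$$
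Always $L\le Ck$. Fix $D\ge2$ and $c_0>0$. Take $D$ independent copies of $S$, and list $Dk$ consecutive windows from each. Let $H_u$ count the listed windows equal to $u$, and put $R=\sum_ue^{-c_0\lambda_u}H_u$. We write $(H)_2=H(H-1)$.

**Lemma 2.** *For each fixed $r\ge1$,*
$$\tfrac nk\mathbb E[H_uR^r]\le CL^r\lambda_u,\qquad\sum_v\Gamma_{uv}e^{-c_0\lambda_v}\le CL\lambda_u,$$
$$\tfrac nk\mathbb E[(H_u)_2(1+H_v)]\le C\epsilon_u,\qquad\tfrac nk\mathbb E[(H_u)_2R]\le CL\epsilon_u.$$

*Proof.* Condition on $d+1\le k$ consecutive listed windows. For each $1\le i<k$, at most two windows have exactly $i$ unconditioned letters, and $O(k)$ windows have $k$. Hence the conditional mean of $H_v$ is $O(1+d)$.

Suppose $p>q$ and $W$ has $i$ unconditioned letters. Then $\lambda_W\ge\Lambda\prod(p_e/q)$, the product being over those letters. Since $e^{-x}\le\min(1,1/x)$, the conditional $r$-norm of $e^{-c_0\lambda_W}$ is at most
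$$C\min\big(1,(q|\mathcal A|)^i/\Lambda\big)^{1/r}.$$
As $q|\mathcal A|<1$, these bounds decrease in $i$ and sum to $O(L)$. By Minkowski's inequality, the conditional $r$-norm of $R$ is $O(L+d)$. If $p=q$, then $R\le Cke^{-c_0\Lambda}\le CL$ deterministically.

Taking $d=0$ gives the first two estimates. For the other two, sum over the two windows equal to $u$. If they overlap at distance $d$, use the conditional bounds just proved. Otherwise use $H_v,R\le Ck$. ∎

Let $\eta_j=Z(j)^{1/j}$ and
$$\omega=\max(\eta_2,\ p/\eta_2,\ \eta_3/\eta_2)<1,\qquad\delta=\tfrac14\log(1/\omega).$$
Call the level *sparse* if $n\eta_2^k\le e^{\delta k}$. At a sparse level $np^k\le e^{-3\delta k}$, so every word is tame.

**Lemma 3.** *At a level that is not sparse,*
$$L+\log_+(1/\Lambda)\le C\log(M+2).$$
*Along non-sparse levels with $k\to\infty$ and $M=O(1)$, we have $\Lambda\ge c\log k$.*

*Proof.* We may take $k$ large. If $M\ge e^{ck}$, the first claim is clear. For a uniform source $M=|\mathcal A|^kf(\Lambda)$, so $M\ge e^{ck}$ unless $\Lambda\ge\log^2k$. In the latter case $L\le2$.

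Now let $p>q$ and $\Lambda<1$. Let $j$ be least with $\Lambda(p/q)^j\ge1$. If $j\le k/2$, the words with $j$ letters $a$ and $k-j$ letters $b$ give $M\ge c\binom kj\ge c2^j$, which suffices.

Suppose $j>k/2$. For a distribution $\chi$ on $\mathcal A$ with entropy $\mathsf H(\chi)$, at least $k^{-C}e^{k\mathsf H(\chi)}$ words have
$$\lambda_u\asymp\lambda(\chi):=n\prod_ep_e^{k\chi_e}.$$
Let $\chi^0$ be uniform on $\{a,b\}$, so that $\lambda(\chi^0)\le p/q$. Let $\chi^1_e=p_e^2/Z_2$. If $\lambda(\chi^1)\le p/q$, then $M\ge k^{-C}n^2Z_2^k\ge e^{ck}$. Otherwise a convex combination $\chi$ of $\chi^0,\chi^1$ has $\lambda(\chi)=p/q$. Concavity of entropy then gives $M\ge e^{ck}$.

Finally, $M=O(1)$ now implies $\Lambda\ge c$. The words with one $a$ and $k-1$ letters $b$ give $M\ge kf(\Lambda p/q)$, which proves the last claim. ∎

### 3.3 The size of $V$

We have $V=\sum_{u,v}V_{uv}$, where
$$V_{uv}=\sum_{|\ell|<k}K\big(\lambda_u,\lambda_v,z_\ell(u,v)\big)-(2k-1)\frac{\lambda_u\lambda_v}nF'(\lambda_u)F'(\lambda_v).$$
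Differentiation gives $\partial_zK=e^{z-x-y}[(x-z)(y-z)+z]$. Thus
$$0\le K(x,y,z)\le z(xy+z)e^{z-x-y}\qquad(0\le z\le\min(x,y)).\tag{3}$$

We also use the formula
$$\mathbf 1\{N\le1\}=\frac1{2\pi i}\oint\xi^N(\xi^{-1}+\xi^{-2})\,d\xi.\tag{4}$$
Applying this integral in both variables to
$$e^{x(\xi-1)+y(\xi'-1)}\big(e^{z(\xi-1)(\xi'-1)}-1\big)$$
gives $K(x,y,z)$ for every real $z$. Expanding in $z$ yields
$$K(x,y,z)=\sum_{j\ge1}\frac{z^j}{j!}F^{(j)}(x)F^{(j)}(y),\qquad F^{(j)}(x)=(-1)^j(j-1-x)e^{-x}.\tag{5}$$

**Proposition 1.** *For all $n,k$,*
$$|V-M|\le CLe^{-c\Lambda}M,\qquad\sum_v|V_{uv}|\le CL\lambda_u^2e^{-c\lambda_u}.\tag{6}$$
*For large $k$, there is a remainder $V'\asymp M$ such that*
$$V=n\sum_{|\ell|<k}\operatorname{Cov}\big(F'(\lambda_{W_0}),F'(\lambda_{W_\ell})\big)+V',\tag{7}$$
*and the first term is nonnegative. Along sparse levels, $M\sim n^2Z_2^k/2$ and $V\sim\frac{1+Z_2}{1-Z_2}M$.*

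*Proof.* Let $x\le y$ be the numbers $\lambda_u,\lambda_v$. For $\ell\ne0$ we have $z_\ell\le px$, so (3) gives
$$|V_{uv}-\mathbf 1_{u=v}f(\lambda_u)|\le\Gamma_{uv}\,x(1+y)e^{-x-(1-p)y}\le C\Gamma_{uv}\,xe^{-x}e^{-c(x+y)}.$$
Lemma 2 now gives both parts of (6). For the first, sum over pairs with $\lambda_u\le\lambda_v$ and use symmetry.

Insert (5) into $V$. The terms with $j=1$, together with $-(2k-1)Q$, form the first term of (7). It is nonnegative because it is $n$ times the limiting variance per summand of a stationary, finitely dependent sequence.

Write $\mathbb E_s$ for expectation under the *tilted* letter probabilities $p_e^s/Z(s)$. The remaining terms are
$$V'=\sum_{j\ge2}\frac{n^jZ(j)^k}{j!}\sum_{|\ell|<k}Z(j)^{|\ell|}r_j(\ell),\qquad r_j(\ell)=\mathbb E_j\big[F^{(j)}(\lambda_{W_0})F^{(j)}(\lambda_{W_\ell})\big].\tag{8}$$
The sequence $r_j$ is positive definite. By Herglotz's theorem and the bounds on the Poisson kernel, the inner sum extended to all $\ell\in\mathbb Z$ lies between
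$$\frac{1-Z_2}{1+Z_2}r_j(0)\qquad\text{and}\qquad\frac{1+Z_2}{1-Z_2}r_j(0).$$
Truncation changes it by $O(Z_2^kr_j(0))$. Hence
$$V'\asymp\sum_u\big(f(\lambda_u)-\lambda_u^3e^{-2\lambda_u}\big)\asymp M.$$
The last step holds because $1-x^3e^{-2x}/f(x)$ is positive by (5), and tends to 1 at $0$ and $\infty$.

At sparse levels, all terms with $j\ne2$ total $O(k\sum\lambda_u^3)=o(M)$. Also $r_2(\ell)\to1$ uniformly. This proves the last assertion. ∎

For a uniform source the first term of (7) vanishes, and (8) gives (1).

## 4 Estimates for Word-Occurrence Probabilities

From now on $k$ is large and $k=O(\log n)$. Split $\{1,\dots,n\}$ into $m=\lceil n/k\rceil$ consecutive blocks of length $k$, the last possibly shorter. Let $N_{u,j}$ count the occurrences of $u$ starting in block $j$. The blocks form a 1-dependent sequence.

**Lemma 4.** *Every word satisfies $\mathbb P(N_u\le1)\le2e^{-c\lambda_u}$.*

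*Proof.* In a full block, $\mathbb EN_{u,j}=kP(u)$ and $\mathbb EN_{u,j}^2\le kP(u)(1+2\sum_{d\ge1}p^d)$. Thus $\mathbb P(N_{u,j}\ge1)\ge ckP(u)$. Apply independence of the odd blocks to $\mathbb P(N_u\le1)\le2\,\mathbb E2^{-N_u}$. ∎

Fix $r$, words $u_1,\dots,u_r$ (not necessarily distinct), and complex numbers with $|\xi_i|\le1$. For $A\subseteq[r]=\{1,\dots,r\}$ put
$$G_A=\mathbb E\prod_{i\in A}\xi_i^{N_{u_i}}.$$
The next lemma is a cluster expansion. Its opening recursion is the device used by Heinrich [6] for $m$-dependent sums.

**Lemma 5.** *There is $D=D(r)$ such that $G_A=\exp\sum_{\emptyset\ne B\subseteq A}\phi_B$, where*
$$|\phi_B|\le Cb_B,\qquad b_B:=\tfrac nk\mathbb P(H_{u_i}\ge1\text{ for all }i\in B).$$
*If $u_1=u$ and $u_2=v\ne u$, then also*
$$|\phi_{\{1\}}-(\xi_1-1)\lambda_u|\le C\epsilon_u,\tag{9}$$
$$|\phi_{\{1,2\}}-(\xi_1-1)(\xi_2-1)\gamma_{uv}|\le C(\epsilon_{uv}+\epsilon_{vu}).\tag{10}$$
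*Here $\gamma_{uv}=\operatorname{Cov}(N_u,N_v)$ and $\epsilon_{uv}=\frac nk\mathbb E[(H_u)_2H_v]$.*

*Proof.* Put
$$Y_{i,j}=\xi_i^{N_{u_i,j}}-1,\qquad Y_j=\prod_{i\in A}(1+Y_{i,j})-1.$$
Then $\|Y_j\|_2\le\varepsilon:=2\sqrt{rkp^k}$. Separating even and odd indices and applying Cauchy–Schwarz gives $|\mathbb E[Y_{j-l+1}\cdots Y_j]|\le\varepsilon^l$.

Let $g_j(z)=\mathbb E\prod_{h\le j}(1+zY_h)$, with $g_0=g_{-1}=1$. Expand the product and sort its terms by the run of consecutive indices ending at $j$. This gives
$$g_j=g_{j-1}+\sum_{l=1}^jz^l\,\mathbb E[Y_{j-l+1}\cdots Y_j]\,g_{j-l-1}.$$
For $|z|\le1/(8\varepsilon)$, induction yields
$$|g_j/g_{j-1}-1|\le\sum_{l\ge1}8^{-l}2^l=1/3.$$
So $\log g_m$ is analytic in this disc and bounded by $m$. At $z=1$, its Taylor polynomial of degree $D$ approximates $\log G_A$ within $O(m(8\varepsilon)^D)$. Choose $D\ge r+3$ so that this error is $O(mq^{(r+3)k})$.

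To describe the Taylor polynomial, give each $Y_j$ its own variable $z_j$. By independence, a monomial in the logarithm has coefficient zero unless its indices form an interval. Each remaining coefficient of degree at most $D$ is a polynomial of bounded size in the mixed moments of the corresponding $Y_j$.

Now substitute the expression for $Y_j$ in terms of the $Y_{i,j}$. We obtain $O(m)$ terms. Each is a bounded constant times at most $D$ expectations of products of distinct $Y_{i,j}$, all from $D$ consecutive blocks. The terms for $A$ are those for $[r]$ that use only indices $i\in A$.

Define $\phi_B=\sum_{A\subseteq B}(-1)^{|B\setminus A|}\log G_A$. Up to the Taylor error, this is the sum of the terms that use exactly the indices in $B$.

Write a product of expectations as one expectation over independent strings. Its integrand is bounded, and vanishes unless $H_{u_i}\ge1$ for each index used. If $i$ is used twice, it vanishes unless $H_{u_i}\ge2$. All the events appearing in the claimed bounds have probability at least $q^{(r+3)k}$, so the Taylor error is absorbed. This proves $|\phi_B|\le Cb_B$.

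In $\phi_{\{1\}}$ and $\phi_{\{1,2\}}$, the terms that use each index once sum respectively to
$$\sum_j\mathbb EY_{1,j}\qquad\text{and}\qquad\sum_{|j-j'|\le1}\operatorname{Cov}(Y_{1,j},Y_{2,j'}).$$
Substitute $Y_{1,j}=(\xi_1-1)N_{u,j}+O((N_{u,j})_2)$, and similarly for $v$. The resulting errors, and all terms with a repeated index, obey (9) and (10); for (9) we use Lemma 2. ∎

We always apply (4) on the circle $|\xi_i|=1/(1+\lambda_{u_i})$. It then multiplies a uniform bound by at most $2+\lambda_{u_i}$. For tame $u$, (9) gives
$$|\mathbb P(N_u\le1)-(1+\lambda_u)e^{-\lambda_u}|\le C(1+\lambda_u)e^{-\lambda_u}\epsilon_u.\tag{11}$$

For distinct tame $u,v$, we have $|\gamma_{uv}|\le\Gamma_{uv}$, and on these circles
$$|(\xi_1-1)(\xi_2-1)\gamma_{uv}|\le\Gamma_{uv}+C.$$
The errors in (9) and (10) are bounded, by Lemmas 1 and 2. Therefore (2) gives
$$\mathbb E|\xi_1|^{N_u}\le Ce^{-\lambda_u},\qquad\mathbb E|\xi_1|^{N_u}|\xi_2|^{N_v}\le Ce^{-\lambda_u-(1-p)\lambda_v}.\tag{12}$$

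## 5 From Pairs of Words to the Variance

**Proposition 2.** *For any set $\mathcal G$ of tame words,*
$$\sum_{u,v\in\mathcal G}|\operatorname{Cov}(I_u,I_v)-V_{uv}|\le C\sum_{u\in\mathcal G}\Big(L(1+\lambda_u)^2e^{-\lambda_u}\epsilon_u+f(\lambda_u)p^{\tau(u)/2}\Big)+\frac{k^CM}n.$$

*Proof.* For $u=v$, (11) and (3) show that both $\operatorname{Var}I_u$ and $V_{uu}$ equal
$$f(\lambda_u)+O\big((1+\lambda_u)^2e^{-\lambda_u}\epsilon_u\big).$$

For $u\ne v$, use
$$\operatorname{Cov}(\xi_1^{N_u},\xi_2^{N_v})=e^{\phi_{\{1\}}+\phi_{\{2\}}}(e^{\phi_{\{1,2\}}}-1).$$
Replace the three exponents by their approximations in (9) and (10), and integrate by (4). This bounds $|\operatorname{Cov}(I_u,I_v)-K(\lambda_u,\lambda_v,\gamma_{uv})|$ by
$$C(1+\lambda_u)e^{-\lambda_u}e^{-c\lambda_v}(\epsilon_u\Gamma_{uv}+\epsilon_{uv}),$$
plus the same expression with $u,v$ exchanged. By Lemma 2, the sum of the displayed expression over $v$ is $O(L(1+\lambda_u)^2e^{-\lambda_u}\epsilon_u)$.

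It remains to compare $K(\lambda_u,\lambda_v,\gamma_{uv})$ with $V_{uv}$. We have
$$\gamma_{uv}=\sum_{|\ell|<k}z_\ell+z_*,\qquad z_*=-(2k-1)\frac{\lambda_u\lambda_v}n+O\Big(\frac{k\Gamma_{uv}}n\Big).$$
In particular $|z_*|\le\min(2\Gamma_{uv},k^C\lambda_u/n)$. By (2), on the range of all partial sums of these terms,
$$|\partial_z^2K|\le C(1+\lambda_u)e^{-\lambda_u}.$$
Also $K=0$ and $\partial_zK=F'(\lambda_u)F'(\lambda_v)$ at $z=0$. Taylor's formula therefore bounds the difference by
$$C(1+\lambda_u)e^{-\lambda_u}\Big(\sum_{\ell\ne\ell'}z_\ell z_{\ell'}+\frac{k^C\lambda_u\Gamma_{uv}}n\Big).$$

If $|\ell|\le|\ell'|$ and $z_\ell z_{\ell'}>0$, then $|\ell'|\ge\tau(u)$. Use $z_{\ell'}\le\lambda_up^{|\ell'|}$ and $\sum_vz_\ell=\lambda_u$ to get
$$\sum_v\sum_{\ell\ne\ell'}z_\ell z_{\ell'}\le C\lambda_u^2\tau(u)p^{\tau(u)}.$$
Together with $\sum_v\Gamma_{uv}\le4k\lambda_u$ and $\lambda_u\le\tau(u)^2\le k^2$, this gives the remaining error terms. ∎

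**Proof of Theorem 1.** The bounds on $V$ follow from Proposition 1 and Lemma 3. For bounded $k$, both $V$ and $X$ are bounded. If $k\ge C\log n$ with $C$ large, then $\operatorname{Var}X\le n^2\mathbb P(X\ge1)\le n^4p^k\le1$, and $|V|\le CkM=O(1)$. So we may use Section 4.

Let $\mathcal G$ consist of all tame words, and write $X_{\mathcal G}=\sum_{u\in\mathcal G}I_u$. Lemma 1 gives
$$\sum_uf(\lambda_u)p^{\tau(u)/2}\le\sum_dp^{d/2}\min(M,e^{Cd})=O(M^{1-c}).$$
A word of period $d<k$ is determined by its last $d$ letters, so $\sum_u\pi_d(u)^2=Z_2^d$. By Cauchy–Schwarz and $M\le n$,
$$\sum_{u\in\mathcal G}(1+\lambda_u)^2e^{-\lambda_u}\epsilon_u\le C\sqrt M\sum_ddZ_2^{d/2}+\frac{k^CM}n=O(\sqrt M).\tag{13}$$

Suppose the level is not sparse, so that $L\le C\log(M+2)$. By (6) and Lemma 1, pairs involving a wild word contribute $O(L)$ to $V$. Proposition 2 thus gives
$$\operatorname{Var}X_{\mathcal G}=V+O(1+M^{1-c}).$$
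By Lemmas 1 and 4,
$$\sqrt{\operatorname{Var}(X-X_{\mathcal G})}\le\sum_{u\text{ wild}}\sqrt{\mathbb P(N_u\le1)}=O(1).\tag{14}$$
Restoring the wild words changes the variance by $O(1+\sqrt{\operatorname{Var}X_{\mathcal G}})$, which is within the claimed error.

At a sparse level there are no wild words. We replace (13) by the bound
$$\sum_u\lambda_u\pi_d(u)=n\mathbb P(W_0=W_d)\le np^k.$$
It gives $L\sum_u\epsilon_u\le k^Cnp^k=O(1)$, and the theorem follows. ∎

## 6 Derivation of the Limit Laws

### 6.1 Bounding the cumulants

The next bound has the form of those in Féray's theory of weighted dependency graphs [3]. We prove it directly.

**Proposition 3.** *For fixed $r\ge2$, the joint cumulants satisfy*
$$\sum|\kappa(I_{u_1},\dots,I_{u_r})|\le\frac{CL^{r-1}e^{-c\Lambda}M}{\min(1,\Lambda)},$$
*where the sum is over tuples of tame words that are not all equal.*

*Proof.* Write $\lambda_i=\lambda_{u_i}$. By symmetry, assume that $\lambda_1$ is the smallest. Some word different from $u_1$ attains $\lambda_{\max}=\max_i\lambda_i$. By (12), every partition $\mathcal Q$ of $[r]$ satisfies
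$$\prod_{A\in\mathcal Q}|G_A|\le Ce^{-\lambda_1-(1-p)\lambda_{\max}}.\tag{15}$$

Call a set $B$ with $|B|\ge2$ *strong* if $b_B\ge1$. Let $\mathcal P$ be the partition of $[r]$ into the connected components formed by the strong sets. Call $B$ *crossing* if it is contained in no class of $\mathcal P$. Such a set has $|e^{\phi_B}-1|\le Cb_B$ and $b_B<1$. Moreover,
$$G_A=\prod_{E\in\mathcal P}G_{A\cap E}\prod_{B\subseteq A\text{ crossing}}\big(1+(e^{\phi_B}-1)\big).$$

Insert this into the moment formula for $\kappa(\xi_1^{N_{u_1}},\dots,\xi_r^{N_{u_r}})$, and expand. For a family $\mathcal H$ of crossing sets, the coefficient of $\prod_{B\in\mathcal H}(e^{\phi_B}-1)$ is itself a joint cumulant. To obtain it, use an independent string for each class of $\mathcal P$, and multiply the variables within each component of $\mathcal H$.

This coefficient vanishes unless $\mathcal H$ and $\mathcal P$ together connect $[r]$. Otherwise (15) bounds it. Adjoining the strong sets and integrating by (4), we obtain
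$$|\kappa(I_{u_1},\dots,I_{u_r})|\le Ce^{-\lambda_1}\prod_ie^{-c\lambda_i}\sum_{\mathcal H\text{ connected}}\ \prod_{B\in\mathcal H}\min(1,b_B),$$
where $\mathcal H$ now ranges over all families connecting $[r]$.

From each $\mathcal H$, retain sets $B_1,\dots,B_g$ covering $[r]$ with the following property. Starting from $\{1\}$, each set contains an old index and adds at least one new index. Sum over the words at the new indices, working backwards from $B_g$.

If a set has an old index $i$ and $h$ new indices, its weighted sum is at most
$$\tfrac nk\mathbb E[H_{u_i}R^h]\le C\lambda_iL^h.$$
Absorb these factors $\lambda_i$ by decreasing $c$, except for the final factor $\lambda_1$. The total is at most $CL^{r-1}\sum_u\lambda_ue^{-(1+c)\lambda_u}$. Since $\lambda_u\ge\Lambda$, this has the stated bound. ∎

### 6.2 Levels that are not sparse

We use Janson's criterion [8, Theorem 1]: standardized variables converge to $N(0,1)$ if their cumulants of every sufficiently large fixed order tend to zero.

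Let $\mathcal G$ be the set of tame words, and suppose $M\to\infty$. By (11) and (13), the constant tuples contribute $O(\sum_{u\in\mathcal G}\operatorname{Var}I_u)=O(M)$ to $\kappa_r(X_{\mathcal G})$. Proposition 3 and Lemma 3 then give
$$|\kappa_r(X_{\mathcal G})|\le C_rM^{C_0}(\log M)^r,$$
with $C_0$ independent of $r$. Since $\operatorname{Var}X_{\mathcal G}\ge cM$, Janson's criterion applies. By (14), the normal limit passes to $X$.

Suppose instead that $M\to m_0\in(0,\infty)$. Lemma 3 gives $\Lambda\to\infty$ and $L=O(1)$. By Lemmas 1 and 4, all wild words occur at least twice with probability tending to 1, and their contribution to $M$ tends to zero.

Tame words have $\tau(u)\ge\sqrt\Lambda$. Thus (2) and (11) give $\mathbb P(N_u\le1)\sim f(\lambda_u)\to0$ uniformly. By Proposition 3, every cumulant of $\sum_{u\in\mathcal G}(1-I_u)$ tends to $m_0$. This proves the Poisson limit.

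### 6.3 Sparse levels

Here we use the classical declumping of repeats, whose compound Poisson limit goes back to [14]. We need the following form of [2, Theorem 2]. Suppose each indicator $J_\iota$ is independent of the family indexed outside a neighborhood $\mathcal B_\iota\ni\iota$. Then the total variation distance from $(J_\iota)$ to independent Poisson variables with the same means is at most
$$C\sum_\iota\Big(\sum_{\iota'\in\mathcal B_\iota}\mathbb EJ_\iota\,\mathbb EJ_{\iota'}+\sum_{\iota'\in\mathcal B_\iota\setminus\{\iota\}}\mathbb EJ_\iota J_{\iota'}\Big).\tag{16}$$

Take $\iota=(i,j,r)$ with $i\ge1$, $i+6k<j\le n$ and $1\le r\le k$. Let $J_\iota$ indicate that $S_{i-1}\ne S_{j-1}$ and that the suffixes at $i,j$ agree in exactly their first $k+r-1$ letters. Then
$$\mathbb EJ_\iota=(1-Z_2)^2Z_2^{k+r-1}.$$

We have $X=\sum_\iota rJ_\iota$ unless there is a repeat at distance at most $6k$, a triple repeat, a repeat involving $W_1$ or $W_n$, or a match of length $2k$. The probability of these exceptions is
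$$O\big(knp^k+n^3\eta_3^{3k}+n\eta_2^{2k}+n^2\eta_2^{4k}\big)=O(ke^{-\delta k}).$$

The indicator $J_\iota$ depends on the two intervals $[i-1,i+2k-1]$ and $[j-1,j+2k-1]$. Declare two indices neighbors if some of their intervals meet. The first sum in (16) is at most $k^Cn^3\eta_2^{4k}$.

If $J_\iota J_{\iota'}=1$ with $\iota\ne\iota'$, the equalities $W_i=W_j$ and $W_{i'}=W_{j'}$ give $2k$ distinct edges between positions. Suppose $g$ positions lie on two edges. There are then $4k-g$ positions in all. A component with $h$ vertices is constant with probability $Z(h)\le\eta_2^h$, and $Z(h)\le\eta_3^h$ if $h\ge3$. Hence
$$\mathbb EJ_\iota J_{\iota'}\le\eta_2^{4k-g}(\eta_3/\eta_2)^g.$$

If two pairs of intervals meet, there are at most $k^Cn^2$ choices of $(\iota,\iota')$ and $g\le2k$. The last bound is then at most $\eta_2^{2k}\omega^{2k}$. If one pair meets, there are at most $k^Cn^3$ choices and $g\le k$. The bound is then at most $\eta_2^{3k}\omega^k$. So (16) is $O(k^Ce^{-\delta k})$.

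Thus $X$ is within total variation distance $o(1)$ of $\sum_{r\le k}r\Pi_r$, where the $\Pi_r$ are independent Poisson variables with means
$$(1+o(1))M(1-Z_2)^2Z_2^{r-1}.$$
This proves the second limit in Theorem 2(b).

If $M\to\infty$, the Poisson sum has all cumulants $O(M)$, so it is asymptotically normal. Its variance is asymptotic to $\frac{1+Z_2}{1-Z_2}M\sim\operatorname{Var}X$. Centered at the mean of that sum and divided by $\sqrt{\operatorname{Var}X}$, the variable $X$ is therefore asymptotically normal and has variance 1. It is consequently bounded in $L^2$, so its mean tends to zero. We may thus center at $\mathbb EX$.

Passing to subsequences combines the sparse and non-sparse cases. Finally, an integer-valued variable with bounded variance cannot have a normal limit after standardization. This completes the proof of Theorem 2. ∎

## 7 Derivation of the Asymptotics of $V$

We use the local limit theorem of Gnedenko [5] in the lattice case and of Stone [12] otherwise. For a random word $w$ of length $j$ with tilt $s$, it states that
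$$\mathbb E_s\,g(yP(w))=\frac1{\varsigma(s)\sqrt j}\Big[\varphi\Big(\frac{\log y-j\mu(s)}{\varsigma(s)\sqrt j}\Big)\int g\,d\nu+o(1)\Big],\tag{17}$$
uniformly in $y>0$. Here $\nu$ is $\nu_j$ with $y$ in place of $n$.

The formula holds for indicators of compact intervals. By summation it also holds uniformly for functions with $|g(x)|+|xg'(x)|\le C\min(x^c,x^{-c})$. In particular, these expectations are $O(j^{-1/2})$. The usual Fourier proof is uniform for bounded $s$: the characteristic function $Z(s+i\vartheta)/Z(s)$ is jointly smooth, and the set where it has modulus 1 does not depend on $s$.

Put
$$\rho(s)=Z\big(\tfrac{1+s}2\big)^2/Z(s).$$
Cauchy–Schwarz gives $\rho(s)<1$ for $s\ne1$. For bounded $s\le2$, the inequality $x^2e^{-x}\le Cx^{(1+s)/2}$ gives
$$Q\le Cn^sZ(s)^k\rho(s)^k.\tag{18}$$

### 7.1 The saddle-point regime

Let $\mathcal E=n^\beta Z(\beta)^k/(\varsigma(\beta)\sqrt{2\pi k})$. It grows exponentially in $k$, since $n^\beta Z(\beta)^k$ equals $e^{k\mathsf H}$ for the entropy $\mathsf H$ of the tilted letter law. For fixed $\ell$, tilting $w$ by $\beta$ and applying (17) gives
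$$T_\ell=\mathcal E(\Psi_\ell+o(1)),\qquad\Psi_0\asymp1.$$

To bound the tail, put $\varrho=\sqrt{P(\sigma\theta)}$ and $y=nP(w)\varrho$. By (3), the summand of $T_\ell$ is at most
$$(\varrho y^3+\varrho^2y^2)e^{-\max(\lambda_{\sigma w},\lambda_{w\theta})}\le\varrho\,y^2(1+y)e^{-y}.\tag{19}$$
Tilt $w$ by $\beta$, and tilt $\sigma,\theta$ by $(1+\beta)/2$. Writing $\widetilde{\mathbb E}$ for the resulting expectation, we get
$$T_\ell\le n^\beta Z(\beta)^k\rho(\beta)^\ell\,\widetilde{\mathbb E}\big[y^{2-\beta}(1+y)e^{-y}\big]\le C\mathcal E\rho(\beta)^\ell.$$
The last step applies (17) to the longer of $w$ and $\sigma$. Integrating (19) similarly gives $\Psi_\ell\le C\rho(\beta)^\ell$.

Since $\beta$ stays away from 1, (18) shows that $kQ=o(\mathcal E)$. Summing over $\ell$ and using Theorem 1 proves Theorem 3(a).

### 7.2 The central regime

Now $h=(\beta-1)/2\to0$. Write $\varsigma=\varsigma(1)$. Taylor expansion of $\log Z$ gives
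$$t^2=(4+o(1))h^2\varsigma^2k=o(k),\qquad\log\rho(\beta)=-(1+o(1))h^2\varsigma^2.$$
By (17),
$$M\asymp\frac{ne^{-t^2/2}}{\sqrt k},\qquad(2k-1)Q\sim\frac{2\Theta^2n}{\varsigma^2}\varphi(t)^2.\tag{20}$$
By (7),
$$V=2\sum_{\ell=1}^{k-1}U_\ell-(2k-1)Q+O(M),\qquad U_\ell=n\mathbb E[F'(\lambda_{W_0})F'(\lambda_{W_\ell})].$$

Let $\psi(x)=x^{1-h}e^{-x}$. The tilt of Section 7.1 gives the exact identity
$$U_\ell=ne^{-t^2/2}\rho(\beta)^\ell\,\widetilde{\mathbb E}[\psi(\lambda_{\sigma w})\psi(\lambda_{w\theta})].$$
Apply (17) first to $\theta$, and then to the longer of $\sigma$ and $w$. With $\ell_*=k/(1+t^2)\to\infty$, this yields
$$U_\ell\le Cne^{-t^2/2}e^{-c\ell/\ell_*}(k\ell)^{-1/2}.\tag{21}$$

Fix $\varepsilon>0$, and consider the range
$$\varepsilon\ell_*\le\ell\le\min\big(\ell_*/\varepsilon,(1-\varepsilon)k\big).$$
Given $w$, the two factors $\psi$ are independent with a common mean $g(w)$. By (17), $g=g_0+o(\ell^{-1/2})$ uniformly. Here $g_0$ is $\Theta$ times the value at 0 of the normal density having the conditional mean and variance of $\log\lambda_{\sigma w}$.

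Both $g$ and $g_0$ have expectation $O(k^{-1/2})$. Hence
$$\widetilde{\mathbb E}g^2=\widetilde{\mathbb E}g_0^2+o((k\ell)^{-1/2}).$$
As a function of $\log P(w)$, $g_0$ varies on the scale $\sqrt\ell\to\infty$. Applying (17) to $w$ on intervals of fixed length therefore replaces $\log P(w)$ by a normal variable, with the same error.

The resulting integral is $\Theta^2$ times a bivariate normal density at $(0,0)$. Up to factors $1+o(1)$, both means are $-\ell h\varsigma^2$, both variances are $k\varsigma^2$, and the determinant is $k^2\varsigma^4(1-r^2)$, where $r=1-\ell/k$. Since
$$\frac12+\frac{1-r}4+\frac{(1-r)^2}{4(1+r)}=\frac1{1+r},$$
we obtain, uniformly in this range,
$$U_\ell\sim\frac{\Theta^2n}{k\varsigma^2}\cdot\frac{e^{-t^2/(1+r)}}{2\pi\sqrt{1-r^2}}.$$

The right-hand side also satisfies (21). For either side, the omitted values of $\ell$ contribute $O(\sqrt\varepsilon\,ne^{-t^2/2}/(1+t))$. The sum is therefore evaluated by the classical bivariate normal identity
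$$\int_0^1\frac{e^{-t^2/(1+r)}}{2\pi\sqrt{1-r^2}}\,dr=\Phi(t)\Phi(-t)\asymp\frac{e^{-t^2/2}}{1+t}.$$

For a standard normal $\mathcal N$, Cauchy–Schwarz applied to $\mathcal N$ and $\mathbf 1\{\mathcal N\le t\}$ gives the strict inequality $\varphi(t)^2<\Phi(t)\Phi(-t)$. The ratio of its two sides tends to zero as $t\to\infty$. So subtracting the second term of (20) does not change the order. The $O(M)$ term is negligible because $t=o(\sqrt k)$. This proves Theorem 3(b).

### 7.3 The polar regime

The formula for $M$ follows from the central limit theorem and the identity
$$M=n^2Z_2^k\,\mathbb E_2[f(\lambda_{W_0})/\lambda_{W_0}^2].$$
Indeed, $f(x)/x^2$ is bounded, with limits $1/2$ at 0 and $0$ at infinity.

Take $s=\beta$ if $k\mu(2)<\log n$, and $s=2$ otherwise. Then $s\to2$. Put $\mathcal D=n^sZ(s)^k/\sqrt k$. We claim that $\mathcal D=o(M)$. For $s=2$ this follows from the formula for $M$. For $s=\beta$, apply (17) on $[\varepsilon,1]$ to get $\liminf M/\mathcal D\ge c\log(1/\varepsilon)$ for every small $\varepsilon$.

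By (17), words with $\lambda_u\ge\varepsilon$ contribute $O_\varepsilon(\mathcal D)$ to $M$ and to each fixed $T_\ell$. For fixed $\ell$ and small $\lambda_u$,
$$K(\lambda_u,\lambda_v,z_\ell)=z_\ell^2/2+O(\lambda_u^3),\qquad\sum_vz_\ell^2=\lambda_u^2Z_2^\ell.$$
Hence $T_\ell=(Z_2^\ell+o(1))M$.

Treating the two terms on the left of (19) separately gives the summable bound
$$T_\ell\le C\rho(s)^\ell\mathcal D+Z_2^\ell\sum_u\lambda_u^2e^{-\lambda_u}\le C\big(\rho(s)^\ell+Z_2^\ell\big)M.$$
By (18), $kQ=o(M)$. Summing the geometric series proves Theorem 3(c). ∎

## 8 The Two Tails

We prove Theorem 4 along subsequences. If $M\to\infty$, its first assertion follows from Theorem 1. The formula for $\alpha>\alpha_2$ then follows from Theorem 3(c), since $np^k\le nZ_2^{k/2}=O(\sqrt M)$. So assume $M=O(1)$.

### 8.1 Sparse levels

The expected number of maximal runs of at least $k+1$ letters $a$ is asymptotic to $nqp^{k+1}\to0$. Two distinct runs of length at least $k$ occur with probability $O((np^k)^2)$. Thus
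$$\operatorname{Var}I_{a^k}\sim nqp^{k+1}.$$
Also $\operatorname{Var}I_{b^k}\le nq^k=o(np^k)$.

For every $d\ge1$,
$$\mathbb P(W_0=W_d\ne a^k)\le p^ke^{-c\sqrt k}.\tag{22}$$
For $d\ge k$, use the bound $Z_2^k$. For $d<k$, each of the $d$ residue classes of positions must be constant, and one must consist of letters $b$. A class of size $j\ge2$ is constant with probability at most $p^{j-1}(Z_2/p)$. The probability in (22) is therefore at most
$$dp^k(Z_2/p)^{d-1}(q/p)^{\lfloor k/d\rfloor},$$
which proves (22).

Apply Proposition 2 to $X'=X-I_{a^k}$. By (22), its $\epsilon_u$ terms total $o(np^k)$. Its $\tau$ terms are at most
$$C\sum_dp^{d/2}\min(M,e^{Cd}n^2p^{2k})=o(M),$$
because $p^2<Z_2$. By (6), removing $a^k$ changes $V$ by $O(kn^2p^{2k})=o(M)$. Hence
$$\operatorname{Var}X'=V+o(M+np^k).$$

Cauchy–Schwarz makes $\operatorname{Cov}(I_{a^k},X')$ negligible unless $M\asymp np^k$. In that case (22) gives $\mathbb EX'=O(M)$, and so $\mathbb EX'^2=O(M)$.

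Consider an occurrence of $a^k$ together with a repeat of another word. Either that repeat has distance less than $2k$, or at most one of its two windows meets the chosen occurrence of $a^k$. Therefore
$$\mathbb P(I_{a^k}=1,X'\ge1)\le2knp^ke^{-c\sqrt k}+np^k(n^2Z_2^k+2knp^k)=o(M).$$
Cauchy–Schwarz now gives $\mathbb E[I_{a^k}X']=o(M)$. The covariance is again negligible, which proves the theorem at sparse levels.

### 8.2 Nearly full levels

At the remaining levels, Lemma 3 gives $\Lambda\ge c\log k$. Thus $V\sim M$ by (6).

Let $\mathsf D(z)=1-z+pq^kz^{k+1}$. The standard generating functions [7, Chapter 2] for zero and for exactly one occurrence of $b^k$, by string length, are
$$\frac{1-q^kz^k}{\mathsf D(z)}\qquad\text{and}\qquad\frac{q^kz^k(1-qz)^2}{\mathsf D(z)^2}.$$
On a fixed disc of radius between $1$ and $1/q$, Rouché's theorem gives a single zero $\zeta$ of $\mathsf D$. It satisfies $\zeta-1\sim pq^k$, $\zeta^k\to1$ and $\mathsf D'(\zeta)\to-1$. Taking residues at string length $n+k-1$ gives
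$$P_b:=\mathbb P(N_{b^k}\le1)\sim np^2q^k\zeta^{-n}=e^{-(p+o(1))\Lambda}.$$
In particular $\operatorname{Var}I_{b^k}\sim P_b$ and $f(\Lambda)=o(P_b)$.

A word with $j$ letters $a$ has $\lambda_u=\Lambda(p/q)^j$. For a sufficiently large fixed $j_0$, Lemma 4 shows that words with $j>j_0$ contribute at most
$$C\sum_{j>j_0}k^je^{-c\Lambda(p/q)^j}=o(\sqrt{P_b})$$
to the standard deviation. They contribute $o(P_b)$ to $M$, and they include $a^k$.

A word with $1\le j\le j_0$ has no period below $k/(j_0+1)$. Thus $\epsilon_u\le\lambda_ue^{-ck}$, and (9) gives
$$\mathbb P(N_u\le1)\le e^{-(1-o(1))\lambda_u}.$$
If $\Lambda/\log k\to\infty$, these at most $Ck^{j_0}$ words also contribute $o(\sqrt{P_b})$ to the standard deviation, and $M=o(P_b)$. Hence $\operatorname{Var}X\sim P_b$. This covers $\alpha<\alpha_1$.

It remains to treat $\Lambda\asymp\log k$. Now (9) gives $\mathbb P(N_u\le1)\sim f(\lambda_u)$ for $1\le j\le j_0$. Let $\mathcal G$ consist of those words that also have $\tau(u)>\log k$. They are tame.

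By the proof of Lemma 1, the other words with $1\le j\le j_0$ have all their letters $a$ within $2\log k$ of an end. There are $O((\log k)^{j_0})$ of them. Each shares its value of $\lambda_u$ with at least $k$ words, so it has $f(\lambda_u)\le M/k$. They therefore contribute $o(\sqrt M)$ to the standard deviation and $o(M)$ to $M$. Proposition 3 with $r=2$ now gives
$$\operatorname{Var}X_{\mathcal G}=M+o(M+P_b).$$

Finally, let $v\in\mathcal G$. If $v$ overlaps $b^k$ at shift $\ell$, it also does so at the next shift outwards. Hence $|\ell|+1\ge\tau(v)>\log k$. For the pair $(b^k,v)$, Lemma 5 gives
$$|\phi_{\{1,2\}}|\le C\Gamma_{b^kv}=O(k^{-c}).$$
Use $|G_{\{1\}}|\le1$, (12) and (4) to conclude that
$$|\operatorname{Cov}(I_{b^k},I_v)|\le Ck^{-c}(\log k)^2e^{-\lambda_v}.$$
The sum over $v\in\mathcal G$ is $o(M)$. Thus $\operatorname{Var}X\sim M+P_b\sim V+\operatorname{Var}I_{b^k}$, which completes the proof of Theorem 4. ∎

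The covariance structure used throughout is that of independent letters. Markov sources, for which Jacquet and Szpankowski [7] and Leckey et al. [9] give background, are not treated here.
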